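\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\tf}{f^*}
\newcommand{\hf}{\widehat{f}}
\newcommand{\deq}{\triangleq}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the Oracle Inequality\\
for Compressed Sensing with Poisson Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the oracle inequality
of Willett and Raginsky for penalized likelihood reconstruction from
compressive Poisson measurements. The original argument relies on
chaining bounds for subgaussian random matrices. We use instead one
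union bound over an explicit finite set, followed by a variance
computation. Every other property of the sensing matrix that we need is
deterministic. The result is also stronger: its leading constant does
not grow with the number of measurements, and a single event of
exponentially high probability serves all signals.
\end{abstract}

\section{Introduction}

Compressed sensing seeks to recover a structured signal from far fewer
linear measurements than it has coordinates. When a measurement is a
photon count, the sensing matrix must be nonnegative and the noise level
depends on the signal. The usual model is
\begin{equation}
y \sim \mathrm{Poisson}(A\tf), \label{eq:model}
\end{equation}
with an unknown intensity $\tf\in\reals^m_+$ and a known matrix
$A\in\reals_+^{N\times m}$. Willett and Raginsky \cite[Theorem~3]{WR}
proved an oracle inequality for penalized maximum likelihood in this
model, with $A$ a shifted matrix of random signs.

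Their proof intersects four random events. Two are isometry estimates
imported from the chaining theory of Mendelson, Pajor and
Tomczak-Jaegermann \cite{MPT07}, and the other two control the rows and
the column sums of $A$. It also imports a risk bound of Li and Barron
\cite{LB}. The journal version \cite{RWHM} rests on the same random
matrix theory. Jiang, Raskutti and Willett \cite{JRW} later sharpened
the analysis for exactly sparse signals, assuming the restricted
isometry property, and obtained rates that do not grow with $N$.

The hardest ingredient of \cite{WR} is a lower bound for a sign matrix
on the $\ell_1$ ball, of Kashin--Garnaev--Gluskin type. The usual
lighter routes to such a bound first control the matrix on the continuum
of all sparse vectors. They do so by nets and two-sided concentration
\cite{BDDW,MPT08}, by PAC-Bayesian smoothing \cite{Oli}, or by
Vapnik--Chervonenkis theory \cite{LM}. Closest to our approach are
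Oliveira \cite{Oli} and Lecu\'e and Mendelson \cite{LM}, who then pass
to the $\ell_1$ ball by Maurey's empirical method \cite{Pis}.

In this paper, we prove the full theorem of \cite{WR} without appealing
to any of these results. Two observations shorten the argument.
\begin{itemize}
\item Maurey's method visits only finitely many vectors. A one-sided
tail bound at those vectors is enough, so the whole stage concerning
general sparse vectors can be skipped. (Lecu\'e \cite{Lec} similarly
combines a union bound over Maurey's grid with averaging, in the setting
of convex aggregation. See \cite{Liv} for related uses of random
rounding.)
\item The approximation error can be bounded for \emph{every}
realization of $A$ by the Cauchy--Schwarz inequality. Together with the
trivial bound on the entries of $A$, this disposes of the other three
events.
\end{itemize}
From \cite{WR} we keep the passage through the Hellinger, Kullback--Leibler
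and $\chi^2$ divergences. The likelihood step is the argument of Barron
and Cover \cite{BC} and Li and Barron \cite{LB}, which we write out in
full.

\section{Problem formulation}

The setting is that of \cite{WR}. Let $1\le N\le m$, and let the total
intensity $I>0$ be known. The signal $\tf$ belongs to
$$
\Delta \deq \Big\{ f\in\reals^m_+ : \sum_{j=1}^m f_j = I \Big\},
$$
and the risk of $f\in\Delta$ is $R(\tf,f)\deq\|\tf-f\|_2^2/I^2$. The
sensing matrix is
$$
A \deq (Z+\one_{N\times m})/N \in \{0,2/N\}^{N\times m},
$$
where $Z$ has independent uniform $\pm1$ entries and $\one$ denotes an
array of ones. The likelihood of a mean vector $a$ is
$p(y|a)=\prod_i e^{-a_i}a_i^{y_i}/y_i!$. Logarithms are natural,
$0^0=1$, $0\log0=0$, and $\succeq$ is the componentwise order.

Fix a nonempty countable set $\Gamma\subseteq\Delta$ and a penalty
obeying Kraft's inequality
\begin{equation}
\sum_{f\in\Gamma} e^{-\pen(f)} \le 1. \label{eq:kraft}
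\end{equation}
The estimator, with ties broken by any fixed rule, is
\begin{equation}
\hf \deq \argmin_{f\in\Gamma}\big[-\log p(y|Af)+2\pen(f)\big].
\label{eq:opt}
\end{equation}
By (\ref{eq:kraft}), the penalty is nonnegative and has finite sublevel
sets, so all minima over $\Gamma$ in this paper are attained.
Throughout, we write
$$
L \deq \log(400m/N).
$$

\section{Properties of the sensing matrix}
\label{sec:matrix}

The randomness of $A$ enters the main proof only through the following
estimate.

\begin{thm}\label{thm:matrix}
With probability at least $1-e^{-N/50}$,
\begin{equation}
\|h\|_2^2 \le \frac{2}{N}\|Zh\|_2^2+\frac{1600L}{N}
\label{eq:lower}
\end{equation}
for all $h\in\reals^m$ with $\|h\|_1\le2$.
\end{thm}

\begin{IEEEproof}
Let $k=\lfloor N/(100L)\rfloor$. If $k=0$, then
$1600L/N>16>\|h\|_2^2$ and we are done. Otherwise $k\ge N/(200L)$.

Let $V=\{\pm2e_1,\ldots,\pm2e_m\}$ be the vertex set of the ball
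$\|h\|_1\le2$, and let $T$ be the set of averages of $k$ elements of
$V$, with repetition allowed. Then $|T|$ is at most the coefficient of
$x^k$ in $(1+x+x^2+\cdots)^{2m}$. Taking $x=e^{-L}=N/(400m)\le1/2$ gives
$$
|T| \le x^{-k}(1-x)^{-2m} \le e^{kL+4mx} \le e^{N/50}.
$$

For a unit vector $u$ and a row $z$ of $Z$, the variable
$X=\langle z,u\rangle^2$ has $\E X=1$ and $\E X^2=3-2\sum_ju_j^4\le3$.
Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$, we have
$\E e^{-X/6}\le7/8\le e^{-1/8}$. The rows are independent, so Markov's
inequality gives
$$
\prob\big[\|Zu\|_2^2<N/2\big]\le e^{N/12-N/8}=e^{-N/24}.
$$
Hence, outside an event of probability at most
$e^{N/50-N/24}\le e^{-N/50}$,
\begin{equation}
\|t\|_2^2\le\frac2N\|Zt\|_2^2,\qquad\forall t\in T. \label{eq:grid}
\end{equation}

Now fix a $Z$ satisfying (\ref{eq:grid}). Any $h$ with $\|h\|_1\le2$ is
the mean of a distribution on $V$. Let $t\in T$ be the average of $k$
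independent draws from this distribution. Because $\|Zv\|_2^2=4N$ for
every $v\in V$, the vector $Zt$ has mean $Zh$ and
$\E_t\|Zt-Zh\|_2^2\le4N/k$. Therefore
$$
\|h\|_2^2\le\E_t\|t\|_2^2\le\frac2N\E_t\|Zt\|_2^2
\le\frac2N\|Zh\|_2^2+\frac8k,
$$
and $8/k\le1600L/N$.
\end{IEEEproof}

Two further facts hold for every $Z$ and all $f,g\in\Delta$.
\begin{itemize}
\item Since $f$ and $g$ both sum to $I$,
\begin{equation}
Z(f-g)=NA(f-g),\quad 0\le(Af)_i\le\frac{2I}{N}. \label{eq:basic}
\end{equation}
\item Suppose $f\succeq cI\one$ with $c>0$. By Cauchy--Schwarz,
$$
(Ag-Af)_i^2\le(Af)_i\sum_jA_{i,j}\frac{(g_j-f_j)^2}{f_j}.
$$
Each column of $A$ sums to at most $2$, so summing over the nonzero rows
of $A$ gives
\begin{equation}
\sum_i\frac{(Ag-Af)_i^2}{(Af)_i}\le\frac{2}{cI}\|g-f\|_2^2.
\label{eq:chi}
\end{equation}
This is the standard data processing argument for the $\chi^2$
divergence.
\end{itemize}

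\section{The oracle inequality}
\label{sec:oracle}

We first recall the notation of \cite{WR}. For $\Gamma'\subseteq\Gamma$,
put
$$
R^*(\tf,\Gamma')\deq\min_{f\in\Gamma'}
\Big[R(\tf,f)+\frac{2\pen(f)}{I}\Big].
$$
Given any constant $c_4>0$, let $\cG_N$ consist of the nonempty subsets
of $\Gamma$ with at most $2^{N/c_4}$ elements.

\begin{thm}\label{thm:main}
Let $0<c<1$, and assume that $f\succeq cI\one$ for all $f\in\Gamma$.
With probability at least $1-e^{-N/50}$ over $Z$, every $\tf\in\Delta$
satisfies
\begin{equation}
\E R(\tf,\hf)\le32\min_{f\in\Gamma}
\Big[\frac{R(\tf,f)}{c}+\frac{\pen(f)}{I}\Big]+\frac{1600L}{N},
\label{eq:sharp}
\end{equation}
where $\E$ averages over the counts (\ref{eq:model}). In particular,
with $C_N=\max(20,15/c)N$ and $c_2=400$,
\begin{multline}
\E R(\tf,\hf)\le C_N\min_{\Gamma'\in\cG_N}R^*(\tf,\Gamma')\\
+\frac{2c_2^2\log(c_2m/N)}{N}. \label{eq:WR}
\end{multline}
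\end{thm}

\noindent{\bf Remark 1.} Inequality (\ref{eq:WR}) is Theorem~3 of
\cite{WR}, where it is proved for a fixed $\tf$ with probability at
least $1-me^{-KN}$. There $K$ and $c_2$ are unspecified absolute
constants, and $c_2$ comes from \cite[Theorem~1]{WR}. Taking square
roots in (\ref{eq:lower}) shows that $c_2=400$ is admissible in that
theorem as well.
\smallskip

\begin{IEEEproof}
Fix a $Z$ for which (\ref{eq:lower}) holds, and let $a=A\tf$. For
$g\in\Gamma$ define
\begin{align*}
H(g)&\deq\sum_i\big(\sqrt{a_i}-\sqrt{(Ag)_i}\big)^2,\\
J(g)&\deq\log\frac{p(y|a)}{p(y|Ag)}+2\pen(g).
\end{align*}
By (\ref{eq:basic}) we have $(\sqrt{a_i}+\sqrt{(Ag)_i})^2\le8I/N$, and
so $\|Z(\tf-g)\|_2^2=N^2\|a-Ag\|_2^2\le8NI\,H(g)$. Thus
(\ref{eq:lower}) with $h=(\tf-\hf)/I$ gives
\begin{equation}
R(\tf,\hf)\le\frac{16}{I}H(\hf)+\frac{1600L}{N}. \label{eq:one}
\end{equation}

Next, summing the exponential series in each coordinate,
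\begin{align*}
\E e^{-J(g)/2}&=e^{-\pen(g)}\sum_y\sqrt{p(y|a)\,p(y|Ag)}\\
&=e^{-\pen(g)}e^{-H(g)/2}.
\end{align*}
Fix any $f\in\Gamma$. Since $J(\hf)\le J(f)$ by (\ref{eq:opt}), Kraft's
inequality yields
$$
\E e^{(H(\hf)-J(f))/2}\le\sum_{g\in\Gamma}\E e^{(H(g)-J(g))/2}\le1.
$$
Jensen's inequality now gives $\E H(\hf)\le\E J(f)$.

Put $b=Af$. A zero row of $A$ has $y_i=0$ and contributes nothing to
$J(f)$, while $b_i>0$ on all other rows. Summing over the latter, and
using $\log s\le s-1$ and then (\ref{eq:chi}), we get
\begin{align}
\E J(f)-2\pen(f)&=\sum_i\Big[a_i\log\frac{a_i}{b_i}-a_i+b_i\Big]
\nonumber\\
&\le\sum_i\frac{(a_i-b_i)^2}{b_i}\le\frac{2I}{c}R(\tf,f).
\label{eq:two}
\end{align}
Taking expectations in (\ref{eq:one}) proves (\ref{eq:sharp}).

Finally, $R^*(\tf,\Gamma')\ge R^*(\tf,\Gamma)$ for every
$\Gamma'\in\cG_N$. If $N\ge3$, then (\ref{eq:WR}) follows from
(\ref{eq:sharp}), because $32/c\le C_N$, $32\le2C_N$ and
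$1600\le2c_2^2$. If $N\le2$, the last term of (\ref{eq:WR}) alone
exceeds $4\ge R(\tf,\hf)$.
\end{IEEEproof}

\smallskip
\noindent{\bf Remark 2.} In \cite[Remark~1]{WR} the positivity
assumption is relaxed to $Af\succeq(c'I/N)\one$ for all $f\in\Gamma$.
This variant costs one more tail bound. Fix $\tf$, and let $f$ attain
the minimum in (\ref{eq:sharp}) with $c'$ in place of $c$. This $f$ does
not depend on $Z$. By (\ref{eq:basic}), the last step of (\ref{eq:two})
holds with $c'$ as soon as
\begin{equation}
\|Z(\tf-f)\|_2^2\le2N\|\tf-f\|_2^2. \label{eq:upper}
\end{equation}
Let $X=\langle z,u\rangle^2$ be as in Section~\ref{sec:matrix}, and let
$G$ be an independent standard normal variable. From
$\cosh s\le e^{s^2/2}$ we obtain
$$
\E e^{X/4}=\E e^{G\langle z,u\rangle/\sqrt2}\le\E e^{G^2/4}=\sqrt2.
$$
By Markov's inequality, (\ref{eq:upper}) fails with probability at most
$(2/e)^{N/2}$. So, outside an event of probability at most $2e^{-N/50}$,
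the relaxed assumption implies (\ref{eq:sharp}) for this $\tf$, with
$c'$ in place of $c$.

\section{Application to compressible signals}

To illustrate (\ref{eq:sharp}), we apply it to the quantize-and-project
construction of \cite[Section~V]{WR}, with a different quantization
step. Suppose that $\tf$ lies in the convex set
$\cC\deq\{f\in\Delta:f\succeq cI\one\}$. Write $\tf=W\theta^*$ for a
known orthogonal matrix $W$, and assume that the best $s$-term
approximations $\theta^{(s)}$ of $\theta^*$ satisfy
$$
\|\theta^*-\theta^{(s)}\|_2^2\le BI^2s^{-2\alpha},\qquad1\le s\le m.
$$

Let $M=\lceil\sqrt{I/c}\,\rceil$, and let $\Theta$ be the set of vectors
in $[-I,I]^m$ whose entries are integer multiples of $I/M$. At most
$(2mM)^s$ of them have exactly $s$ nonzero entries, so
$$
\ell(\theta)\deq(\|\theta\|_0+1)\log(4mM)
$$
satisfies Kraft's inequality on $\Theta$. Let $\Gamma$ consist of the
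Euclidean projections onto $\cC$ of the vectors $W\theta$,
$\theta\in\Theta$. Let $\pen(f)$ be the least $\ell(\theta)$ among those
$\theta$ that produce $f$. Then (\ref{eq:kraft}) holds.

Since $\|\theta^*\|_\infty\le\|\tf\|_2\le I$, rounding $\theta^{(s)}$
toward zero gives an element of $\Theta$. Projection onto $\cC$ does not
increase the distance to $\tf$, so the resulting $f\in\Gamma$ has
$R(\tf,f)\le Bs^{-2\alpha}+sc/I$ and $\pen(f)\le2s\log(4mM)$. On the
event of Theorem~\ref{thm:main}, it follows that
\begin{multline*}
\E R(\tf,\hf)\le32\min_{1\le s\le m}
\Big[\frac{B}{c}s^{-2\alpha}+\frac{3s\log(4mM)}{I}\Big]\\
+\frac{1600L}{N}.
\end{multline*}

\section{Conclusion}

We have derived the oracle inequality of \cite{WR} from a count of
multisets, a fourth moment, and the inequalities of Markov, Jensen and
Cauchy--Schwarz. The factor $N$ in the original constant disappears
because the measurements are compared in $\ell_2$ throughout, with no
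detour through $\ell_1$. The absence of this factor, found in \cite{JRW}
for sparse signals, therefore extends to arbitrary signals and arbitrary
Kraft penalties.

One limitation of \cite{WR} remains. The assumption $f\succeq cI\one$
forces $c\le1/m$, so the factor $1/c$ is large. In (\ref{eq:sharp}) it
multiplies only the approximation error, and Remark~2 replaces it by
$1/c'$ whenever the candidates give every detector enough light.

\end{document}
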